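\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\ppi}{\bm{\pi}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof that the Receiver Reaps the Informational Surplus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several senders commit to signals, and a receiver consults only one of them. Gradwohl, Hahn, Hoefer and Smorodinsky showed that if no sender can rule out that a rival shares the receiver's preferred action, then every equilibrium, pure or mixed, is fully informative. We give a short, self-contained proof of this theorem. It uses one lemma and one deviation, and needs no limits and no case analysis of the equilibrium distributions.
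\end{abstract}

\section{Introduction}

In Bayesian persuasion \citep{KG11}, a sender who can commit to a signal is often able to steer a receiver's decision to his own advantage. \citet{GHHS}, henceforth GHHS, showed that this advantage disappears when senders compete to be the only one heard. Provided that each sender leaves some chance that his rivals agree with the receiver, the receiver takes his best action in every state and in every equilibrium.

For pure strategies the reason is simple. A sender who is passed over can imitate the chosen signal and correct some of its mistakes, doing so only in states where he and the receiver want the same action. Both of them gain. Mixed strategies are harder, since a more informative signal also displaces other signals, and the deviator may have liked those better. After three lemmas on imitation and correction, GHHS prove a fourth about signals that are never chosen. They then equate the lower endpoints of the senders' supports and distinguish three cases according to the atoms at that endpoint. The last case divides into three more.

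In this paper we replace all of this by one lemma and one deviation. Consider the event that every sender's signal costs the receiver more than a threshold $t$. The deviator imitates the \emph{average} chosen signal on this event, including the occasions on which his own is chosen, and corrects it until it costs the receiver exactly $t$. The new signal displaces precisely the signals that went into the average, so the correction is a pure gain.

\subsection{Motivating Example}

We illustrate the deviation in a version of Example~1 of GHHS.

\begin{example}
A policy is good or bad with equal probability, and a policymaker earns 1 if he adopts a good policy or rejects a bad one. There are two experts. Each is independently unbiased with probability $1/4$, in which case he shares the policymaker's payoff. Otherwise he earns 1 whenever the policy is adopted. All other payoffs are 0.

Consider signals that give correct advice, except that the biased type sometimes recommends a bad policy. If this mistake has overall probability $x$, an expert expects $5/8+x$ from his own signal and $5/8+x/2$ from his rival's. Suppose both experts draw $x$ uniformly from $[0,0.3]$, and condition on both draws exceeding $t=0.27$. The chosen signal then errs with probability $0.28$ on average, and expert~1 expects $5/8+0.21$.

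Expert~1 can reproduce this average with one signal of his own. That signal errs while he is unbiased with probability $0.14/4=0.035$. Removing $0.01$ of this mass lowers the error probability to $0.27$ and raises his payoff to $5/8+0.22$. If he uses the new signal whenever his own draw exceeds $0.27$, the outcome changes only when both draws exceed $0.27$, and there he gains.
\end{example}

\subsection{Related Literature}

The model and Theorem~\ref{thm:main} are due to GHHS, and we know of no proof other than theirs.\footnote{All numbering and comparisons refer to the arXiv version of GHHS. We have not seen the text of the journal version.} The idea of imitating a rival and correcting him in aligned states is also theirs, as is the focus on the least informative signals that are chosen. Our Lemma~\ref{lem:correct} is a quantitative form of their Lemmas 1--3, proved here from scratch. It corrects all recommendations at once, at a rate that does not depend on the signal.

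The outline of our deviation comes from auction theory. To show that the price in a correlated equilibrium of a first-price auction is at least the second-highest value, \citet[Lemma~1]{FLN} take a threshold near the lowest winning bid. They pick a bidder who wins at most half of the time below it, and raise all his low bids to just above the threshold. \citet{BBM} make systematic use of such uniform upward deviations, and \citet{JS} prove a related result for Bertrand competition. In those games a loser earns nothing, whereas a sender who loses still cares which signal wins. What we add is the averaging step that makes the deviation work in spite of this.

For competition in which the receiver hears all senders, see \citet{GK17}. \citet{CGRRS} consider a receiver who selects one sender, under a different assumption on alignment.

\section{Model}

We recall the model of GHHS. There are $n\ge2$ senders and a receiver $R$. A state $\omega=(\omega_1,\ldots,\omega_n,\omega_R)$ is drawn from a common prior $\mu_0$ on a finite product set $\Omega$. The receiver takes an action $a$ from a finite set $A$, and each player $k\in\{1,\ldots,n,R\}$ earns $u_k(a,\omega_k)$.\footnote{Finiteness of $A$ is only a convenience in Section~\ref{sec:main}. The proofs there are unchanged for a general action space with bounded measurable utilities, if \eqref{eq:IC} is read as saying that no measurable relabeling of the recommendations benefits the receiver.}

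\begin{assumption}\label{as:unique}
Each player has exactly one best action in each of his states.
\end{assumption}

Write $a^*(\omega_R)$ for the receiver's best action. Sender $i$ is \emph{aligned} at $\omega$ if his own best action in $\omega_i$ is $a^*(\omega_R)$.

\begin{assumption}\label{as:aligned}
For all senders $i\ne j$ and all $(\omega_j,\omega_R)$ of positive probability,
\[
p_{ij}(\omega_j,\omega_R):=P(i\text{ is aligned}\mid\omega_j,\omega_R)>0 .
\]
\end{assumption}

Let $\delta\in(0,1]$ be the smallest of these finitely many numbers.

A \emph{signal} of sender $i$ maps each pair $(\omega_i,\omega_R)$ to a distribution over recommended actions. As in GHHS, senders use \emph{incentive compatible} (IC) signals, and the receiver follows the recommendation. A signal with random recommendation $a$ is IC if
\begin{equation}\label{eq:IC}
E\big[\big(u_R(a',\omega_R)-u_R(a'',\omega_R)\big)\one_{\{a=a'\}}\big]\ge0
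\qquad\text{for all }a',a''\in A .
\end{equation}
Let $\Pi_i$ be the set of IC signals of sender $i$, and let $v_k(\pi)$ be player $k$'s expected payoff when $\pi$ is followed. The set $\Pi_i$ is compact and convex, and each $v_k$ is affine on it.

In the game, each sender $i$ independently draws a signal $\pi_i$ from a distribution $\ppi_i$ on $\Pi_i$. The receiver sees the drawn signals and chooses a sender $d$ uniformly among those who maximize $v_R(\pi_d)$. The state is then drawn and the receiver follows $\pi_d$, so sender $i$ expects $E[v_i(\pi_d)]$.

\begin{definition}
A profile $\ppi=(\ppi_1,\ldots,\ppi_n)$ is a \emph{Nash equilibrium} (NE) if no sender can raise his expected payoff by changing his own distribution.
\end{definition}

\section{Fully-Informative Equilibrium}\label{sec:main}

\begin{definition}
A signal is \emph{fully informative} if it recommends $a^*(\omega_R)$ with probability~1. A profile is \emph{fully informative} if, with probability 1, every sender whom the receiver might choose has drawn a fully informative signal.
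\end{definition}

\begin{theorem}[GHHS]\label{thm:main}
Under Assumptions \ref{as:unique} and \ref{as:aligned}, all Nash equilibria are fully informative.
\end{theorem}

We measure a signal by its \emph{loss} to the receiver,
\[
\ell(\pi)=E\big[u_R(a^*(\omega_R),\omega_R)\big]-v_R(\pi)\ge0 .
\]
The receiver chooses a signal of smallest loss. By Assumption~\ref{as:unique}, a signal is fully informative exactly when its loss is 0, and so a profile is fully informative exactly when $\min_k\ell(\pi_k)=0$ almost surely.

The lemma below says that a sender can profitably remove any fraction $\eps\le\delta$ of a rival's loss. On any event, some sender's rivals account for at least half of the loss, so he can remove up to $\delta/2$ of the total. This is enough to reach any threshold close to the worst loss that occurs.

\subsection{Preliminary Lemma}

\begin{lemma}\label{lem:correct}
Let $i\ne j$ and $0<\eps\le\delta$. For each $\pi\in\Pi_j$ there is a signal $\pi^\eps\in\Pi_i$, depending affinely on $\pi$, such that $\ell(\pi^\eps)=(1-\eps)\ell(\pi)$, and $v_i(\pi^\eps)>v_i(\pi)$ whenever $\ell(\pi)>0$.
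\end{lemma}

\begin{proof}
Draw $\omega$ from $\mu_0$ and $a$ from $\pi(\omega_j,\omega_R)$. Then toss a coin that shows heads with probability $\eps/p_{ij}(\omega_j,\omega_R)\le1$ if $i$ is aligned, and never otherwise. Put $b=a^*(\omega_R)$ on heads and $b=a$ on tails. Define $\pi^\eps(\omega_i,\omega_R)$ to be the conditional distribution of $b$ given $(\omega_i,\omega_R)$; at pairs of probability 0, recommend $a^*(\omega_R)$. This is a signal of sender $i$, it is affine in $\pi$, and its recommendation has the same joint distribution with $(\omega_i,\omega_R)$ as $b$.

Since $a$ is independent of $\omega_i$ given $(\omega_j,\omega_R)$, we have $P(\text{heads}\mid\omega_j,\omega_R,a)=\eps$. Hence the distribution of $(\omega_R,b)$ is the mixture, with weights $1-\eps$ and $\eps$, of those of $(\omega_R,a)$ and $(\omega_R,a^*(\omega_R))$. Both satisfy the linear inequalities \eqref{eq:IC}, so $\pi^\eps$ is IC, and its loss is $(1-\eps)\ell(\pi)$.

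Finally, whenever $b\ne a$, sender $i$ is aligned and $b$ is his unique best action. This happens with probability $\eps P(a\ne a^*(\omega_R))$, which is positive if $\ell(\pi)>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Fix a profile that is not fully informative. Let $d$ be the chosen sender and $W=\pi_d$ his signal. We construct a profitable deviation.

\emph{The threshold.} Let $L>0$ be the essential supremum of $\ell(W)$. A distribution has only countably many atoms, so we can choose $t$ with
\[
(1-\delta/2)L<t<L\qquad\text{and}\qquad P(\ell(\pi_k)=t)=0\ \text{ for all }k .
\]
The event $B=\{\ell(W)>t\}=\{\ell(\pi_k)>t\text{ for all }k\}$ has positive probability.

\emph{The signal.} Put $m=E[\ell(W)\mid B]\in(t,L]$ and $m_i=E[\ell(W)\one_{\{d\ne i\}}\mid B]$. Since $m_1+m_2\ge m$, we can fix a sender $i$ with $m_i\ge m/2$. Then
\[
0<\eps:=\frac{m-t}{m_i}\le2\Big(1-\frac tL\Big)<\delta .
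\]
Let $W'=W$ if $d=i$, and otherwise let $W'=W^\eps$ be the signal from Lemma~\ref{lem:correct}. In both cases $W'\in\Pi_i$, so the average $s=E[W'\mid B]$ belongs to $\Pi_i$. By the lemma, and since $m_i>0$,
\begin{equation}\label{eq:s}
\ell(s)=m-\eps m_i=t\qquad\text{and}\qquad v_i(s)>E[v_i(W)\mid B].
\end{equation}

\emph{The deviation.} Let sender $i$ draw $\pi_i$ as before, but replace it by $s$ whenever $\ell(\pi_i)>t$. On $B$, the receiver now chooses $s$. Outside $B$, either $\ell(\pi_i)\le t$ and nothing is replaced, or almost surely some rival has loss below $t$. In the latter case neither $\pi_i$ nor $s$ is among the best signals, so the receiver's choice is unaffected. Sender $i$ therefore gains
\[
P(B)\,\big(v_i(s)-E[v_i(W)\mid B]\big)>0,
\]
and the profile is not a NE.
\end{proof}

\section{Discussion and Summary}

The game is a price competition in which the price is the receiver's loss. Lemma~\ref{lem:correct} lets a sender undercut his rivals, and averaging ensures that he gives up nothing by doing so. Because $\delta$ is the same for all signals, the threshold can be fixed in advance. There is then no need to know whether the senders have atoms at $L$, or whether they are indifferent across their supports.

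The proof gives slightly more than the statement. It never uses independence of the senders' draws, and the deviation is a function of the deviator's own draw. Hence every \emph{correlated} equilibrium among the senders, with a device that is independent of the state, is fully informative. Moreover, the deviator is sender 1 or sender 2, so Assumption~\ref{as:aligned} is needed only for $i\in\{1,2\}$.

\appendix
\section{Tie-Breaking Rule}

This appendix is not needed for Theorem~\ref{thm:main}. GHHS note two extensions of their theorem, and both follow from the proof above. First, the only property of tie-breaking that we used is that a sender whose signal is not among the best cannot influence the choice by switching to another such signal. This covers the rules that they allow. Second, for a pure profile the event $B$ is certain and $s$ is strictly better for the receiver than every rival signal. The deviation is then profitable however ties are broken, which covers their pure pessimistic equilibria.

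GHHS leave open whether the result for mixed equilibria survives arbitrary tie-breaking, under which the receiver could use ties among the rivals to punish a deviator. A second use of the same deviation shows that it does.

\begin{theorem}\label{thm:ties}
Under Assumptions \ref{as:unique} and \ref{as:aligned}, let the receiver use any measurable, possibly random, rule that selects a signal of smallest loss. Then all Nash equilibria are fully informative.
\end{theorem}

\begin{proof}
Since $A$ and $\Omega$ are finite, $\ell(\pi)$ lies between two fixed positive multiples of the probability that $\pi$ fails to recommend $a^*(\omega_R)$. Each correction in Lemma~\ref{lem:correct} gives sender $i$ at least a fixed positive amount. So there are constants $c,C>0$ such that, for all signals,
\begin{equation}\label{eq:cC}
v_i(\pi^\eps)-v_i(\pi)\ge c\,\eps\,\ell(\pi),\qquad
|v_i(\pi)-v_i(\pi')|\le C\max\{\ell(\pi),\ell(\pi')\}.
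\end{equation}

Fix a profile that is not fully informative, define $d$, $W$ and $L$ as before, and put $X_k=\ell(\pi_k)$. Let $q(x)$ be the second largest of the numbers $P(X_k=x)$, and call $x>0$ a \emph{tie point} if $q(x)>0$. By independence, two senders almost surely do not share a positive loss other than a tie point. If no tie point lies below $L$, the proof of Theorem~\ref{thm:main} applies: when the best rival has loss below $t$, almost surely he is unique or has loss 0, and by \eqref{eq:cC} all signals of loss 0 give the same payoffs.

Suppose then that $z<L$ is a tie point. Put $\beta=P(X_k\ge z\text{ for all }k)>0$, and fix $0<\eta<c\delta\beta^2/(4C)$. We claim that some tie point $x\le z$ satisfies
\begin{equation}\label{eq:rare}
P\big(0<X_j=X_k<x\text{ for some }j\ne k\big)\le\eta\,q(x).
\end{equation}
Let $y$ be the infimum of the tie points. If $y$ is a tie point, take $x=y$. Otherwise choose $z'\in(y,z]$ with $n\sum_kP(y<X_k\le z')\le\eta$, and let $x$ maximize $q$ on $(y,z']$. The maximum exists and is positive, since $q$ is summable and this interval contains a tie point. For $w\in(y,x)$ and $j\neq k$,
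\[
P(X_j=X_k=w)\le q(x)\big(P(X_j=w)+P(X_k=w)\big),
\]
and summing over $w$ and over pairs gives \eqref{eq:rare}.

Write $q=q(x)$, and take two senders with atoms of size at least $q$ at $x$. Given that both have loss $x$ and nobody has less, one of them, say $i$, is chosen with probability at most $1/2$. Let $P'$ and $E'$ denote conditioning on $X_i=x$. By independence,
\[
P'(\ell(W)=x)\ge\beta,\qquad P'(\ell(W)=x,\ d\ne i)\ge\beta q/2 .
\]
Choose $t$, not an atom of any $X_k$, with $\delta\beta qx/4<x-t<\delta\beta qx/2$. Put
\[
B=\{X_i=x,\ \ell(W)>t\},\qquad
\Delta=E'[(\ell(W)-t)\one_B],\qquad
M=E'[\ell(W)\one_B\one_{\{d\ne i\}}].
\]
Then $\beta(x-t)\le\Delta\le x-t$ and $M\ge\beta qx/2$, so $\eps:=\Delta/M\in(0,\delta)$. Define $s=E[W'\mid B]$ as before, with this $B$ and this $\eps$. As in \eqref{eq:s}, $\ell(s)=t$.

Let $i$ play $s$ whenever $X_i=x$, and compute his gain conditional on $X_i=x$. On $B$ the receiver chooses $s$, which by \eqref{eq:cC} contributes at least
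\[
c\eps M=c\Delta\ge c\delta\beta^2qx/4 .
\]
Outside $B$, almost surely some rival has loss below $t$. Sender $i$'s payoff can then change only if two rivals tie at a loss in $(0,t)$. By \eqref{eq:rare} and independence this has conditional probability at most $\eta q$, and by \eqref{eq:cC} it costs him at most $Cx$. His net gain is thus at least $qx\,(c\delta\beta^2/4-C\eta)>0$. Since $P(X_i=x)>0$, the profile is not a NE.
\end{proof}

\end{document}
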